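\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Liouville theorem for stationary flows of shear thickening fluids in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhang's theorem that a stationary planar flow of a shear thickening fluid with finite energy is constant. The proof compares the flow with its translates. It uses no second derivatives of the velocity, and so the $C^1$ hypothesis can be dropped. The same comparison gives Zhang's Liouville theorem for velocities in $L^p$, for a larger range of $p$.
\end{abstract}

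{\bf MR Subject Classification:} 76A05, 76D05, 35Q35, 35B53.

\section{Introduction}

We study velocity fields $u:\R^2\to\R^2$ which, together with a pressure $\pi$, solve
\begin{equation}\label{sys}
-\dv T(\ep(u))+u^k\partial_ku+D\pi=0,\qquad \dv u=0\qquad\text{in }\R^2 .
\end{equation}
Here $\ep(u)=\frac12(Du+(Du)^T)$, and the stress is
\[
T(\ep)=\mu(|\ep|)\,\ep,\qquad \mu(t)=h'(t)/t .
\]
The potential $h:[0,\infty)\to[0,\infty)$ is of class $C^2$ and satisfies the following conditions.
\begin{itemize}
\item[(A1)] $h$ is convex and strictly increasing, $\nu:=h''(0)>0$, and $h(t)/t\to0$ as $t\to0$.
\item[(A2)] There is a constant $a$ with $h(2t)\le a\,h(t)$ for all $t\ge0$.
\item[(A3)] $h'(t)/t\le h''(t)$ for all $t>0$.
\end{itemize}
Condition (A3) says that the viscosity $\mu$ is nondecreasing, that is, the fluid is shear thickening. A constant $\mu$ gives the Navier--Stokes equations.

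By an \emph{entire weak solution} we mean a divergence free $u\in W^{1,1}_{loc}(\R^2,\R^2)$ with $h(|Du|)\in L^1_{loc}$ such that
\begin{equation}\label{weak}
\int T(\ep(u)):D\varphi\,dx=\int (u\otimes u):D\varphi\,dx
\end{equation}
for all divergence free $\varphi\in C_0^\infty(\R^2,\R^2)$. For $u\in C^1$ this is the definition used in \cite{Z2}.

For the Navier--Stokes equations, Gilbarg and Weinberger \cite{GW} deduced from the maximum principle for the vorticity that solutions with finite Dirichlet integral are constant. Bounded solutions are constant by the work of Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}. Under (A1)--(A3), Fuchs \cite{Fu} treated finite energy flows without the convective term, and Zhang treated bounded solutions in \cite{Z1} and finite energy solutions in \cite{Z2}. Degenerate power laws were studied by Bildhauer, Fuchs and Zhang \cite{BFZ}, and weak solutions of finite energy by Jin and Kang \cite{JK}.

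Our main purpose is a simple proof of the following result, which is the main theorem of \cite{Z2} without the assumption $u\in C^1$.

\begin{theorem}\label{t1}
Assume {\rm(A1)--(A3)}. If $u$ is an entire weak solution of \eqref{sys} and $\int_{\R^2}h(|Du|)\,dx<\infty$, then $u$ is constant.
\end{theorem}

To state the second result, fix any $\tau\in(1,2]$ such that
\begin{equation}\label{tau}
h'(t)\le C\big(h(t)^{1/\tau}+1\big)\qquad\text{for all }t\ge0,
\end{equation}
and put $\tau'=\tau/(\tau-1)$. Such a $\tau$ always exists; see Section 2.1.

\begin{theorem}\label{t2}
Assume {\rm(A1)--(A3)} and let $\max\{1,\tau'-2\}<p<\infty$. If $u\in C^1\cap L^p(\R^2,\R^2)$ is an entire weak solution of \eqref{sys}, then $u=0$.
\end{theorem}

This contains all three cases of the second theorem of \cite{Z2}, namely $p>1$ for $\tau'\le3$, $p>\tau'$ for $3<\tau'<4$, and $p=\tau'$ for $\tau'\ge4$. In particular every $p>1$ is allowed for the Navier--Stokes equations.

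Let us comment on the proofs. Zhang first shows that $u\in W^{2,2}_{loc}$. He then combines two estimates from \cite{Z1} with an iteration lemma of Giaquinta--Modica type to bound $D^2u$ locally. From this bound he obtains $D^2u\in L^2$, and in a further step $D^2u=0$. Thus the step $s$ of the difference quotients tends to zero before the radius $R$ of the cut-off tends to infinity. The same order is followed in \cite[Section 3]{BFZ}.

We take the limits in the opposite order. For fixed $s$, a difference quotient of $u$ belongs to $W^{1,2}(\R^2)$ simply because $Du\in L^2$. All cut-off errors therefore vanish as $R\to\infty$, by H\"older's inequality, and none has to be absorbed. What remains, for the matrix $A_s$ of difference quotients, is
\[
\|A_s\|_4^2\le C\,\|Du\|_2^2\,\|Du-A_s\|_2 .
\]
Letting $s\to0$ gives $Du=0$. The argument needs no regularity theory, no pressure or divergence equation, and no iteration lemma.

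The individual tools are classical. Difference quotients are Nirenberg's method, and cutting off a stream function goes back to Hopf; see \cite{La}. Estimating the difference of two solutions by Ladyzhenskaya's inequality is the usual planar uniqueness argument. Lemma \ref{growth} is a variant of \cite[Lemma 2.1]{GW}. Lemma \ref{matrix} is a stable form of the planar identity $\partial_ku^i\,\partial_ju^i\,\partial_ku^j=0$, which is also used in \cite{BFZ}. Section 4 follows the familiar scheme of a first and a second order estimate, as in \cite{Z2,BFZ,WW}, and Lemma \ref{second} is close to \cite[Lemma 3.1]{BFZ}. We have not seen the text of \cite{JK} and rely on the accounts in \cite{FM,HL}. According to these, the $C^1$ hypothesis is already relaxed there, so we claim no priority for relaxing it.

We write $(Du)_{ij}=\partial_ju^i$, $(v\otimes w)_{ij}=v^iw^j$ and $D^\perp=(-\partial_2,\partial_1)$. Matrices carry the Euclidean scalar product ``$:$'' and its norm. Integrals and norms $\|\cdot\|_r$ are over $\R^2$ unless a domain is shown. The disc of radius $R$ about the origin is $B_R$. We fix $\eta_1\in C_0^\infty(B_2)$ with $0\le\eta_1\le1$ and $\eta_1=1$ on $B_1$, and set $\eta(x)=\eta_1(x/R)$ for $R\ge1$. Constants $C$ never depend on $R$ or $s$ unless this is indicated.

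Section 2 collects elementary facts. Theorem \ref{t1} is proved in Section 3. Section 4 contains the proof of Theorem \ref{t2} and is not needed for Theorem \ref{t1}.

\section{Auxiliary Results}

\subsection{The potential}
The facts in this subsection are standard; compare \cite{Fu}. By (A1) and (A3), $h(0)=h'(0)=0$ and $\mu$ is nondecreasing with $\mu\ge\mu(0):=\nu$. Convexity and (A2) then give
\begin{equation}\label{h}
\tfrac{\nu}{2}t^2\le h(t)\le th'(t)\le h(2t)\le a\,h(t).
\end{equation}
We may assume $a\ge2$. Integrating $h'/h\le a/t$ gives $h(t)\le h(1)t^a$ for $t\ge1$. Hence $h'(t)\le ah(t)/t\le Ch(t)^{1-1/a}$ for $t\ge1$, and \eqref{tau} holds with $\tau'=a$. Since $h'(t)\le\mu(1)t$ for $t\le1$, every $\tau$ as in \eqref{tau} satisfies
\begin{equation}\label{Tgrowth}
|T(\ep)|\le C\big(h(|\ep|)^{1/2}+h(|\ep|)^{1/\tau}\big).
\end{equation}
For symmetric matrices $P,Q$, with $\alpha=\mu(|P|)$ and $\beta=\mu(|Q|)$, we have
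\begin{equation}\label{mono}
\begin{aligned}
(T(P)-T(Q)):(P-Q)&=\tfrac{\alpha+\beta}{2}|P-Q|^2+\tfrac{\alpha-\beta}{2}\big(|P|^2-|Q|^2\big)\\
&\ge\tfrac12\mu(|Q|)\,|P-Q|^2 .
\end{aligned}
\end{equation}

\subsection{Classical inequalities}
For $v\in W^{1,2}(\R^2)$ we use the inequalities of Korn (for vector fields), Sobolev and Ladyzhenskaya:
\begin{gather*}
\|Dv\|_2^2\le2\|\ep(v)\|_2^2,\qquad
\|v\|_r\le C_r\|v\|_{W^{1,2}}\quad(2\le r<\infty),\\
\|v\|_4^4\le C\|v\|_2^2\|Dv\|_2^2 .
\end{gather*}
For $f$ with mean zero on $B_R$ we use the Poincar\'e and Sobolev--Poincar\'e inequalities
\[
\|f\|_{L^r(B_R)}\le C_rR\|Df\|_{L^r(B_R)}\quad(1\le r<\infty),\qquad
\|f\|_{L^4(B_R)}\le CR^{1/2}\|Df\|_{L^2(B_R)} .
\]
In Section 4 we also use $\|f\|_2\le C\|Df\|_1$ for Lipschitz $f$ with compact support. See \cite{GT,La}.

\subsection{Test functions}
An entire weak solution $u$ lies in $W^{1,2}_{loc}$ by \eqref{h}, hence in $L^r_{loc}$ for all $r<\infty$. Identity \eqref{weak} extends to all compactly supported, divergence free $\varphi\in W^{1,2}$ with $h(|D\varphi|)\in L^1$. For $u\in C^1$ this is clear. In general, mollify $\varphi$ with a kernel $\rho_\delta$. The inequality $h'(t)r\le th'(t)+rh'(r)$, together with \eqref{h} and Jensen's inequality, gives
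\[
|T(\ep(u))|\,|D\varphi*\rho_\delta|\le a\,h(|\ep(u)|)+a\,h(|D\varphi|)*\rho_\delta .
\]
The right side converges in $L^1_{loc}$ and $u\otimes u\in L^2_{loc}$, so we may let $\delta\to0$.

Every divergence free $v\in W^{1,2}_{loc}$ has a stream function $\zeta\in W^{2,2}_{loc}$, that is, $v=D^\perp\zeta$. For $\chi\in C_0^\infty(\R^2)$ the field $\varphi=D^\perp(\chi\zeta)$ is divergence free, and
\begin{equation}\label{F}
D\varphi=\chi Dv+F,\qquad F=v\otimes D\chi+D^\perp\chi\otimes D\zeta+\zeta\,DD^\perp\chi .
\end{equation}
In particular $|F|\le2|v||D\chi|+|\zeta||D^2\chi|$, so $F\in L^r$ for all $r<\infty$. Since $h$ is doubling and grows at most polynomially, $\varphi$ is admissible in \eqref{weak} whenever $h(|Dv|)\in L^1_{loc}$.

\subsection{Two elementary lemmas}

\begin{lemma}\label{growth}
If $u\in W^{1,2}_{loc}(\R^2)$ and $Du\in L^2$, then $\|u\|_{L^4(B_R)}=o(R)$ as $R\to\infty$.
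\end{lemma}

\begin{proof}
Let $N(R)=(|B_R|^{-1}\int_{B_R}|u|^4dx)^{1/4}$, and let $c$ be the mean of $u$ on $B_{2R}$. By the Sobolev--Poincar\'e inequality on $B_{2R}$, both $N(R)$ and $N(2R)$ differ from $|c|$ by at most $C\|Du\|_2$. Hence $N(2^j)=O(j)$, and $\|u\|_{L^4(B_R)}=O(R^{1/2}\log R)$.
\end{proof}

\begin{lemma}\label{matrix}
If $A$ and $M$ are $2\times2$ matrices and $\tr A=0$, then
\[
|M:AM|\le4\,|A-M|\,|M|^2 .
\]
\end{lemma}

\begin{proof}
Since $M^2=(\tr M)M-(\det M)I$ and $\tr M=\tr(M-A)$,
\[
M:AM=M:(A-M)M+\tr(M-A)\,\big(|M|^2-\det M\big).
\]
Now use $|\tr(M-A)|\le\sqrt2\,|A-M|$ and $|\det M|\le\frac12|M|^2$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

For $0<s\le1$ and $k\in\{1,2\}$ put $\tilde f(x)=f(x+se_k)$ and $\Delta_kf=(\tilde f-f)/s$. We abbreviate $T=T(\ep(u))$ and $\mu=\mu(|\ep(u)|)$. The first lemma is the energy inequality for the difference of $u$ and $\tilde u$.

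\begin{lemma}\label{basic}
Let $u$ be an entire weak solution, let $w=\Delta_ku=D^\perp\zeta$, and let $0\le\chi\in C_0^\infty(\R^2)$. Define $F$ by \eqref{F} with $v=w$, and put $Z=|w||D\chi|+|\zeta||D^2\chi|$. Then
\begin{equation}\label{eq:basic}
\int\chi\Big(\frac{\mu}{2}|\ep(w)|^2+w\cdot(Du)w\Big)dx
\le-\int\Delta_kT:F\,dx+C\int(|u|+|\tilde u|)\,|w|\,Z\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Test the equations for $\tilde u$ and $u$ with $D^\perp(\chi\zeta)$, subtract, and divide by $s$:
\[
\int\Delta_kT:(\chi Dw+F)\,dx=\int(w\otimes\tilde u+u\otimes w):(\chi Dw+F)\,dx .
\]
By \eqref{mono}, $\Delta_kT:Dw\ge\frac\mu2|\ep(w)|^2$. Since $\tilde u$ and $w$ are divergence free,
\[
(w\otimes\tilde u+u\otimes w):Dw=\dv\Big(\tfrac12|w|^2\tilde u+(u\cdot w)w\Big)-w\cdot(Du)w .
\]
Integrate the divergence by parts and use $|F|\le2Z$.
\end{proof}

From the hypothesis of Theorem \ref{t1} we shall use only its consequence
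\begin{equation}\label{fin}
\int\big(|Du|^2+h(|\ep(u)|)\big)\,dx<\infty .
\end{equation}
Under \eqref{fin}, the field $w=\Delta_ku=\int_0^1\partial_ku(\cdot+tse_k)\,dt$ satisfies
\begin{equation}\label{w}
\|w\|_2\le\|\partial_ku\|_2,\qquad \|Dw\|_2\le\tfrac2s\|Du\|_2,\qquad
\lim_{s\to0}\|w-\partial_ku\|_2=0 .
\end{equation}
In particular $w\in W^{1,2}(\R^2)$, so $w\in L^r$ for $2\le r<\infty$.

\begin{lemma}\label{global}
Let $u$ be an entire weak solution satisfying \eqref{fin}, and let $w=\Delta_ku$. Then
\[
\frac\nu4\|Dw\|_2^2\le-\int w\cdot(Du)w\,dx .
\]
\end{lemma}

\begin{proof}
Keep $s$ fixed. In Lemma \ref{basic} take $\chi=\eta$, and choose $\zeta$ with mean zero on $B_{2R}$. Poincar\'e's inequality gives
\[
\|Z\|_r\le C_r\|w\|_r/R\qquad(2\le r<\infty).
\]
By \eqref{Tgrowth} and \eqref{fin}, $T$ and hence $\Delta_kT$ belong to $L^2+L^\tau$. So the right side of \eqref{eq:basic} is at most
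\[
C(s)\big(\|Z\|_2+\|Z\|_{\tau'}\big)+C\|u\|_{L^4(B_{3R})}\|w\|_2\|Z\|_4
\le C(s)\,\frac{1+\|u\|_{L^4(B_{3R})}}{R}.
\]
This tends to $0$ as $R\to\infty$, by Lemma \ref{growth}. On the left side replace $\mu$ by its lower bound $\nu$. Since $|\ep(w)|^2$ and $|w|^2|Du|$ are integrable, dominated convergence and Korn's inequality give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $A=Du$, and let $A_s\in W^{1,2}(\R^2)$ be the matrix with columns $\Delta_1u$ and $\Delta_2u$. Sum Lemma \ref{global} over $k=1,2$. Since $\tr A=0$, Lemma \ref{matrix} gives
\[
\frac\nu4\|DA_s\|_2^2\le-\int A_s:AA_s\,dx\le4\,\|A-A_s\|_2\,\|A_s\|_4^2 .
\]
By Ladyzhenskaya's inequality and \eqref{w},
\[
\|A_s\|_4^4\le C\|A\|_2^2\,\|DA_s\|_2^2\le C\|A\|_2^2\,\|A-A_s\|_2\,\|A_s\|_4^2 .
\]
As $\|A_s\|_4$ is finite, we obtain $\|A_s\|_4^2\le C\|A\|_2^2\|A-A_s\|_2$. Now let $s\to0$. By \eqref{w}, $A_s\to A$ in $L^2$, and so $A_s\to0$ in $L^4$. Hence $A=0$, and $u$ is constant.
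\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $u$ and $p$ be as in Theorem \ref{t2}, and let $\psi$ be a stream function of $u$. We write $q=\tau'$, and $h$ for $h(|\ep(u)|)$. Constants may now depend on $p$ and $\|u\|_p$. We need one estimate for the first derivatives and one for the second.

\begin{lemma}\label{first}
For all large $R$,
\[
\int_{B_R}\big(|Du|^2+h\big)\,dx\le C\big(1+R^{1-6/p}\big).
\]
\end{lemma}

\begin{proof}
Normalize $\psi$ to have mean zero on $B_{2R}$, and put $U=|u|+|\psi|/R$. By Poincar\'e's inequality, $\int_{B_{2R}}U^p\,dx\le C$. The exponents $2,3,q$ are all smaller than $p+2$. We can therefore fix an even integer $m>2q$ such that $m-2q\ge m(r-p)/2$ for each $r\in\{2,3,q\}$. Set
\[
J=\int\eta^{m-2q}\Big(\frac{U^2}{R^2}+\frac{U^q}{R^q}+\frac{U^3}{R}\Big)dx .
\]

Test \eqref{weak} with $D^\perp(\eta^m\psi)$. The remainder in \eqref{F} satisfies $|F|\le C\eta^{m-2}U/R$. Moreover $T:Du\ge h$ and $(u\otimes u):Du=\dv(\frac12|u|^2u)$. With \eqref{Tgrowth} we obtain
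\[
\int\eta^mh\,dx\le\frac CR\int\eta^{m-2}\big(h^{1/2}+h^{1/\tau}+U^2\big)U\,dx .
\]
Young's inequality gives $\int\eta^mh\,dx\le CJ$. Korn's inequality for $\eta^{m/2}u$ and \eqref{h} then give
\begin{equation}\label{J}
\int\eta^m\big(|Du|^2+h\big)\,dx\le CJ .
\end{equation}

Next apply $\|f\|_2\le C\|Df\|_1$ to $f=\eta^{m/2}U^{1+p/2}$. Since $|DU|\le|Du|+U/R$, the Cauchy--Schwarz inequality and \eqref{J} yield
\[
\int\eta^mU^{p+2}dx\le C\int_{B_{2R}}U^pdx\int\Big(\eta^m|Du|^2+\eta^{m-2}\frac{U^2}{R^2}\Big)dx\le CJ .
\]

Consider the term of $J$ with exponent $r\in\{2,3,q\}$. If $r\le p$, then $\int_{B_{2R}}U^rdx\le CR^{2-2r/p}$ by H\"older's inequality, and the term is at most $C(1+R^{1-6/p})$. If $r>p$, then $0<(r-p)/2<1$, and the choice of $m$ gives
\[
\eta^{m-2q}U^r\le U^p(\eta^mU^2)^{(r-p)/2}\le U^p+\eta^mU^{p+2}.
\]
In this case the term is at most $C(1+J)/R$. Altogether $J\le C(1+R^{1-6/p})+CJ/R$. For large $R$ the last term can be absorbed, and \eqref{J} gives the claim.
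\end{proof}

The second estimate comes from Lemma \ref{basic}, this time with $R$ fixed and $s\to0$.

\begin{lemma}\label{second}
We have $u\in W^{2,2}_{loc}$ and, with $G=\eta^3(|Du|+|u|/R)$,
\[
\int\eta^6|D^2u|^2dx\le\frac{C}{R^2}\int_{B_{2R}}h\,dx
+C\int\Big(\frac{|T|}{R^2}+\frac{|u||Du|}{R}\Big)G\,dx .
\]
\end{lemma}

\begin{proof}
In Lemma \ref{basic} take $\chi=\eta^6$ and $\zeta=\Delta_k\psi$. Since $|D^j\chi|\le C\eta^3R^{-j}$ for $j=1,2,3$, formula \eqref{F} shows that $F\in C^1$ and
\[
|DF|\le C\eta^3\Big(\frac{|Dw|}{R}+\frac{|w|}{R^2}+\frac{|\zeta|}{R^3}\Big).
\]
We have $\Delta_kT=\partial_kT_s$ with $T_s=\int_0^1T(\cdot+tse_k)\,dt$. Thus $-\int\Delta_kT:F\,dx=\int T_s:\partial_kF\,dx$, and \eqref{eq:basic} gives
\begin{equation}\label{loc}
\begin{aligned}
\int\eta^6\Big(\frac\mu2|\ep(w)|^2&+w\cdot(Du)w\Big)dx\le\frac CR\int\eta^3|T_s||Dw|\,dx\\
&+C\int\eta^3\Big(\frac{|T_s|}{R^2}+\frac{(|u|+|\tilde u|)|w|}{R}\Big)\Big(|w|+\frac{|\zeta|}{R}\Big)dx .
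\end{aligned}
\end{equation}
Because $u\in C^1$, the functions $\tilde u,w,\zeta,T_s$ converge locally uniformly to $u,\partial_ku,\partial_k\psi,T$ as $s\to0$. Hence \eqref{loc} and Korn's inequality for $\eta^3w$ give
\[
\|\eta^3Dw\|_2^2\le C(R,u)\big(1+\|\eta^3Dw\|_2\big)
\]
uniformly in $s$. As $R$ is arbitrary, $u\in W^{2,2}_{loc}$, and so $Dw\to\partial_kDu$ in $L^2_{loc}$.

Let $s\to0$ in \eqref{loc} and sum over $k$. The cubic terms on the left cancel, by Lemma \ref{matrix} with $M=A=Du$. The identity $\partial_j\partial_ku^i=\partial_j\ep_{ik}+\partial_k\ep_{ij}-\partial_i\ep_{jk}$, where $\ep=\ep(u)$, gives $|D^2u|\le3|D\ep(u)|$. Since $|\partial_k\psi|\le|u|$, we arrive at
\[
\int\eta^6\mu|D^2u|^2dx\le\frac CR\int\eta^3|T||D^2u|\,dx
+C\int\Big(\frac{|T|}{R^2}+\frac{|u||Du|}{R}\Big)G\,dx .
\]
By \eqref{h}, $|T|^2\le a\mu h$. Young's inequality in the first term on the right and $\mu\ge\nu$ finish the proof.
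\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $p\le6$, Lemma \ref{first} gives \eqref{fin}. By Section 3, $u$ is constant, and hence zero.

Let $p>6$, and put
\[
X=\|\eta^3D^2u\|_2,\qquad E=\int_{B_{2R}}\big(h+|Du|^2+R^{-2}|u|^2\big)\,dx .
\]
Lemma \ref{first} and H\"older's inequality give $E=o(R)$ as $R\to\infty$. By Sobolev's inequality,
\[
\|G\|_r\le C_r\|G\|_{W^{1,2}}\le C_r(X+E^{1/2})\qquad(2\le r<\infty).
\]
By \eqref{Tgrowth} and H\"older's inequality,
\[
\int|T|G\,dx\le C\big(E^{1/2}\|G\|_2+E^{1/\tau}\|G\|_q\big),\qquad
\int|u||Du|G\,dx\le CE^{1/2}\|G\|_{\frac{2p}{p-2}} .
\]
Lemma \ref{second} therefore yields
\[
X^2\le\frac{CE}{R^2}+C\Big(\frac{E^{1/\tau}}{R^2}+\frac{E^{1/2}}{R}\Big)\big(X+E^{1/2}\big)\le o(1)\,(1+X).
\]
Thus $X\to0$ as $R\to\infty$, so $D^2u=0$. An affine field in $L^p(\R^2)$ is zero.
\end{proof}

\end{document}
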